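\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Weakly filling groups]{Simple purely infinite crossed products and weakly filling groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jolissaint and Robertson obtained simple purely infinite crossed products from properly outer $n$-filling actions. We show that their hypotheses force a property of the group alone, which we call weak filling. For a weakly filling group, the $n$-filling hypothesis can be replaced by conditions that are necessary as well as sufficient. In particular, a simple algebra $C(\Om)\rtimes_r\G$ is then purely infinite exactly when $\Om$ has no invariant probability measure. No assumption of amenability, comparison, freeness or finite dimension is needed. All acylindrically hyperbolic groups, all groups with Ozawa's property PHP and all $\widetilde A_2$ groups are weakly filling.
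\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\alpha$ is an action of a discrete group $\G$ on a unital $C^*$-algebra $A$. The reduced crossed product is denoted by $B$, its canonical unitaries by $u_g$, and its expectation onto $A$ by $E$. For $K\subset\G$, a set $P\subset\G$ is \emph{$K$-separated} if $xy^{-1}\notin K$ for all distinct $x,y\in P$. We write $\Ind_P$ for the projection of $\ell^2(\G)$ onto $\ell^2(P)$, and $\lambda$ for the left regular representation.

\begin{definition}\label{wf}
Let $\La$ be a normal subgroup of infinite index in $\G$. We call $\G$ \emph{weakly $n$-filling modulo $\La$} if there is $\kappa>0$ with the following property. For every finite $K\subset\G\setminus\La$ there are $K$-separated sets $P_1,\dots,P_n\subset\G$ and elements $c_1,\dots,c_n\in C^*_r(\G)$ such that
\begin{equation}\label{eq:wf}
\sum_{i=1}^n c_i^*c_i\le 1,\qquad \sum_{i=1}^n c_i^*\Ind_{P_i}c_i\ge\kappa .
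\end{equation}
We omit $\La$ when it is trivial, and we omit $n$ when its value does not matter.
\end{definition}

The model for this definition is due to Jolissaint and Robertson \cite{JR}. They call $\alpha$ \emph{$n$-filling} if, given norm one elements $b_1,\dots,b_n\in A^+$ and $\e>0$, one can find $g_1,\dots,g_n\in\G$ with $\sum_i\alpha_{g_i}(b_i)\ge1-\e$. Their main result \cite[Theorem 1.2]{JR} is that $B$ is simple and purely infinite under the following hypotheses.
\begin{enumerate}
\item[(JR)] $A$ is separable and has no nonzero finite dimensional corner, and $\alpha$ is properly outer and $n$-filling.
\end{enumerate}
We show that a group with one such action is weakly filling (Proposition \ref{JRgroups}). We then determine which of \emph{all} the actions of a weakly filling group have simple purely infinite crossed products (Theorems \ref{main} and \ref{general}).

Later criteria \cite{RS,KS,KM,Ma} replace $n$-filling by other forms of paradoxicality of the action. For a minimal topologically free action on a compact space with no invariant probability measure, Ma \cite{Ma} showed that dynamical comparison is enough. Comparison is automatic for \emph{amenable} minimal actions on compact metrizable spaces if the group has a direct factor with paradoxical towers \cite{GGKN}, or if the space is zero dimensional \cite{LMW} (see also \cite{ET}). Without amenability it can fail, even for Cantor actions of a free group \cite{BP}. The results on crossed products that build on Ozawa's property PHP \cite{Oz} also restrict the action: they assume approximate innerness \cite{GJKPR}, an averaging condition \cite{FKOP}, or comparison and unique ergodicity \cite{Bell}. Here we construct no paradoxical decomposition of the action. An invariant trace is the only obstruction to a certain fourth moment estimate in $B$, and weak filling converts that estimate into invertibility.

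\begin{remark}\label{cover}
If $\G=g_1P_1\cup\dots\cup g_nP_n$, then \eqref{eq:wf} holds with $c_i=n^{-1/2}\lambda_{g_i}^*$ and $\kappa=1/n$.
\end{remark}

Proper outerness is meant as in \cite[Definition 1.1]{JR}, and is used only through \cite[Lemma 7.1]{OP}. That lemma says the following when $A$ is separable and $\alpha$ is properly outer. Given $a\in A^+$, a finite set $F\subset\G\setminus\{e\}$, elements $a_g\in A$ and $\e>0$, there is $y\in A^+$ of norm one with
\begin{equation}\label{eq:OP}
\|yay\|>\|a\|-\e,\qquad \|ya_g\alpha_g(y)\|<\e\quad(g\in F).
\end{equation}
The next result is a noncommutative counterpart of \cite[Proposition 4.6]{GGKN}.

\begin{proposition}\label{JRgroups}
If {\rm(JR)} holds, then $A$ has no invariant state and $\G$ is weakly $4n^2$-filling.
\end{proposition}

\begin{proof}
Being infinite dimensional, $A$ contains $2n+1$ orthogonal positive elements of norm one. By the $n$-filling property, an invariant state would give each of them a value at least $1/2n$, which is impossible. In particular $\G$ is infinite.

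Let $K\subset\G$ be finite and symmetric, with $e\in K$. By \eqref{eq:OP} there is $y\in A^+$ of norm one with $\|y\alpha_g(y)\|<|K|^{-2}$ for $g\in K^2\setminus\{e\}$. The element $s=\sum_{k\in K}\alpha_k^{-1}(y)$ satisfies $s^2\le s+1$, so $\|s\|\le2$. Choose $g_1,\dots,g_n$ with $\sum_i\alpha_{g_i}(y)\ge1/2$. Fix a state $\varphi$ of $A$ and put $f(x)=\varphi(\alpha_x^{-1}(y))$. For every $x\in\G$,
$$\sum_{k\in K}f(kx)\le2,\qquad \sum_{i=1}^nf(g_i^{-1}x)\ge\frac12 .$$
So the set $Q=\{x:f(x)\ge1/2n\}$ satisfies $|Kx\cap Q|\le4n$ for all $x$, and $\bigcup_ig_iQ=\G$. Join distinct points $x,x'\in Q$ when $x'\in Kx$. This graph has degree less than $4n$, so a greedy colouring partitions $Q$ into $K$-separated sets $Q_1,\dots,Q_{4n}$. The $4n^2$ sets $g_iQ_j$ cover $\G$, and Remark \ref{cover} applies.
\end{proof}

Further weakly filling groups are listed in Section \ref{sec:ex}. Section \ref{sec:comm} shows that, for a weakly filling group, every simple algebra $C(\Om)\rtimes_r\G$ is stably finite or purely infinite. Section \ref{sec:ext} treats direct products and extensions with amenable kernel. There the amenability hypothesis in the pure infiniteness theorem of \cite{GGKN} is replaced by the absence of an invariant measure. We do not settle the dichotomy for arbitrary groups.

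\section{Purely infinite $C^*$-algebras from weakly filling groups}

\begin{definition}
An element $a\in A^+$ is \emph{covering} if there are a finite set $S\subset\G$ and elements $x_s\in A$ such that $\sum_{s\in S}x_s^*\alpha_s(a)x_s$ is invertible.
\end{definition}

\begin{theorem}\label{main}
Let $\alpha$ be a properly outer action of a weakly filling group $\G$ on a separable unital $C^*$-algebra $A$. Then $B=A\rtimes_r\G$ is simple and purely infinite if and only if
\begin{enumerate}
\item[(a)] $A$ has no invariant tracial state, and
\item[(b)] every nonzero element of $A^+$ is covering.
\end{enumerate}
\end{theorem}

\begin{remark}
An $n$-filling action satisfies (b) with scalars $x_s$. By Proposition \ref{JRgroups}, the theorem therefore contains \cite[Theorem 1.2]{JR}.

For commutative $A$, condition (b) is minimality. It is automatic if $A$ is simple, has tracial states, and has strict comparison with respect to them. Indeed, $1$ is then Cuntz subequivalent to $\bigoplus_{s\in S}\alpha_s(a)$ as soon as $|S|\min_\tau\tau(a)>\|a\|$. This case should be compared with \cite{GGKNV}, where the action is assumed to be tracially amenable.
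\end{remark}

We deduce Theorem \ref{main} from a criterion that needs neither outerness nor separability. For a normal subgroup $\La$, let $E_\La:B\to A\rtimes_r\La$ be the canonical expectation. It commutes with conjugation by each $u_g$. A group is \emph{ICC} if it is infinite and its nontrivial conjugacy classes are infinite.

\begin{theorem}\label{general}
Suppose that $\G$ is weakly filling modulo $\La$ and that $\G/\La$ is ICC. Let $\alpha$ be any action of $\G$ on a unital $C^*$-algebra $A$. Then $B$ is simple and purely infinite if and only if {\rm(a)} holds and
\begin{enumerate}
\item[(c)] for every nonzero $b\in B^+$ there is $w\in B$ with $E_\La(w^*bw)$ invertible.
\end{enumerate}
\end{theorem}

By Lemma \ref{FC} below, this applies to every weakly filling group, with $\La$ finite.

Recall that a unital algebra $B\ne\CC$ is simple and purely infinite if and only if for each nonzero $b\in B^+$ there is $z$ with $z^*bz=1$. We use two standard facts about a nonzero element $b\in B^+$.
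\begin{enumerate}
\item[(F1)] If $B$ is simple and infinite dimensional and $m\ge1$, then there are $z_1,\dots,z_m\in B$ and $b'\ne0$ with $z_i^*bz_j=\delta_{ij}b'$.
\item[(F2)] If $A$ is separable and $\alpha$ is properly outer, or if $A$ is commutative and $\alpha$ is topologically free, then $z^*bz$ is a nonzero element of $A$ for some $z\in B$.
\end{enumerate}
The first is Glimm's lemma \cite[Proposition 4.10]{KR1}, applied in the hereditary subalgebra generated by $(b-\|b\|/2)_+$. For the second (compare \cite{RS}), normalize so that $\|E(b)\|=1$. Then \eqref{eq:OP}, or a bump function in the commutative case, gives $y\in A^+$ with $\|yE(b)y\|>1/2>\|yby-yE(b)y\|$. By \cite[Lemma 2.2]{KR2}, the element $(yE(b)y-1/2)_+$ has the form $d^*ybyd$.

\begin{proof}[Proof of Theorem \ref{general}]
If $B$ is simple and purely infinite, then (c) is clear. So is (a), because an invariant tracial state $\tau$ would give the tracial state $\tau\circ E$ on $B$.

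Assume (a) and (c), and let $n$ and $\kappa$ be as in Definition \ref{wf}. By (a), $B$ has no tracial state. Let $b\in B^+$ be nonzero and take $w$ from (c). Then $v=b^{1/2}wE_\La(w^*bw)^{-1/2}$ satisfies $E_\La(v^*v)=1$. Lemma \ref{moment} below gives $x\in vB$ with $\|E_\La((1-x^*x)^2)\|<\kappa$. By Lemma \ref{fill}, there are $d_1,\dots,d_n\in B$ with $\sum_id_i^*x^*xd_i=1$. Since $x\in b^{1/2}B$, it follows that
\begin{equation}\label{eq:n}
\sum_{i=1}^nt_i^*bt_i=1\quad\text{for some }t_1,\dots,t_n\in B.
\end{equation}
Thus $B$ is simple, and it is infinite dimensional because it has no tracial state.

The number $n$ does not depend on $b$, so we can finish as in \cite{LS,JR}. Take $z_i$ and $b'$ from (F1) with $m=n$, and take $t_i$ from \eqref{eq:n} applied to $b'$. Then $z=\sum_iz_it_i$ satisfies $z^*bz=1$.
\end{proof}

\begin{corollary}\label{reduction}
Let $\G$ be weakly filling and let $\alpha$ satisfy {\rm(a)}. Suppose that for every nonzero $b\in B^+$ there is $z\in B$ such that $z^*bz$ is a covering element of $A^+$. Then $B$ is simple and purely infinite.
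\end{corollary}

\begin{proof}
Covering elements are full in $B$, so $B$ is simple. It is infinite dimensional because $\G$ is infinite. Let $\La$ be the finite subgroup of Lemma \ref{FC} and put $m=|\La|$. We verify (c).

By (F1) and the hypothesis, there are $z_1,\dots,z_m\in B$ and a covering element $a$ with $z_i^*bz_j=\delta_{ij}a$. Let $\sum_{s\in S}x_s^*\alpha_s(a)x_s$ be invertible. Partition $S$ into sets $S_1,\dots,S_m$, each of which maps injectively to $\G/\La$. For $w=\sum_iz_i\sum_{s\in S_i}u_s^*x_s$ we have
$$E_\La(w^*bw)=\sum_i\sum_{s,t\in S_i}x_s^*E_\La(u_sau_t^*)x_t=\sum_{s\in S}x_s^*\alpha_s(a)x_s .$$
So Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from (F2) and Corollary \ref{reduction}. We have seen that (a) is necessary. For (b), choose $z\in B$ with $z^*az=1$ and approximate it by a finite sum $w=\sum_su_s^*x_s$ with $w^*aw\ge1/2$. Applying $E$ gives $\sum_sx_s^*\alpha_s(a)x_s\ge1/2$.
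\end{proof}

We now supply the lemmas, beginning with the one about the group.

\begin{lemma}\label{FC}
Let $\G$ be weakly filling, and let $\La$ be its FC-centre, that is, the union of its finite conjugacy classes. Then $\La$ is finite, $\G/\La$ is ICC, and $\G$ is weakly filling modulo $\La$.
\end{lemma}

\begin{proof}
The FC-centre is an amenable normal subgroup. So there is a net of unit vectors $\xi_\nu\in\ell^2(\La)\subset\ell^2(\G)$ with $\|\lambda_s\xi_\nu-\xi_\nu\|\to0$ for all $s\in\La$. By normality, the vectors $c\xi_\nu$ have the same asymptotic invariance for each $c\in C_r^*(\G)$.

Let $F\subset\La$ be finite, and take $P_i,c_i$ for $K=FF^{-1}\setminus\{e\}$. For fixed $i$ the sets $s^{-1}P_i$, $s\in F$, are disjoint. Hence
$$\sum_{s\in F}\sum_i\|\Ind_{P_i}\lambda_sc_i\xi_\nu\|^2\le\sum_i\|c_i\xi_\nu\|^2\le1 .$$
In the limit this gives $|F|\kappa\le1$, so $\La$ is finite. If the image of $g$ in $\G/\La$ has finitely many conjugates, then so does $g$, and therefore $g\in\La$. The last assertion is immediate from Definition \ref{wf}.
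\end{proof}

For the rest of the section, $\G$ is weakly $n$-filling modulo $\La$ with constant $\kappa$, and $\G/\La$ is ICC. The next lemma is an averaging argument of the kind introduced by Powers \cite{Pow}.

\begin{lemma}\label{fill}
Let $y\in M_L(B)^+$ and put $z=(1-y)^2$. If $\|E_\La(z_{jj})\|<\kappa$ for $1\le j\le L$, then there are $d_1,\dots,d_n\in M_L(B)$ with $\sum_id_i^*yd_i=1$.
\end{lemma}

\begin{proof}
Choose $\e>0$ such that $\kappa'=\max_j\|E_\La(z_{jj})\|+2\e$ is less than $\kappa$. Choose $z'$ with $\|z-z'\|<\e$ whose entries are supported in a finite set $K_0\subset\G$. Since $\La$ has infinite index, there are $h_1,\dots,h_L$ with $h_jh_k^{-1}\notin K_0\La$ for $j\ne k$. Put $U=\operatorname{diag}(u_{h_1},\dots,u_{h_L})$. Then $E_\La$ annihilates the off-diagonal entries of $U^*z'U$. Take $P_i,c_i$ from Definition \ref{wf} for $K=\bigl(\bigcup_{j,k}h_j^{-1}K_0h_k\bigr)\setminus\La$.

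Use a faithful regular representation of $B$ on $\ell^2(\G)\otimes H$, so that $u_g=\lambda_g\otimes1$ and $A$ commutes with $p_i=\Ind_{P_i}\otimes1$. Let $p_i$ and $c_i$ act diagonally on the sum of $L$ copies of this space. For $k\in K$ we have $p_iu_kp_i=0$. Hence $p_iU^*z'Up_i$ is a compression of the diagonal matrix with entries $u_{h_j}^*E_\La(z'_{jj})u_{h_j}$. With $y'=U^*yU$, it follows that
$$\|p_i(1-y')\|^2=\|p_iU^*zUp_i\|\le\kappa' .$$
For a unit vector $\xi$ we therefore have $\|p_ic_i\xi\|\le\|y'c_i\xi\|+\sqrt{\kappa'}\,\|c_i\xi\|$. Minkowski's inequality and \eqref{eq:wf} give
$$\Bigl(\sum_i\|y'c_i\xi\|^2\Bigr)^{1/2}\ge\sqrt\kappa-\sqrt{\kappa'}>0 .$$
As $y'^2\le\|y\|y'$, the element $t=\sum_ic_i^*y'c_i$ is invertible. Put $d_i=Uc_it^{-1/2}$.
\end{proof}

A simple unital algebra without tracial states can be stably finite \cite{OAI}, so the following lemma uses the group in an essential way. It is related to Haagerup's results on tensor products with $C_r^*(\FF_\infty)$ \cite[Section 2]{Haa} and has the same starting point.

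\begin{lemma}\label{stable}
If $B$ has no tracial state, then there is an integer $N$ such that, for every $D\ge1$, some $N\times D$ matrix $W$ over $B$ satisfies $W^*W=1$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.1]{Haa} there are $x_1,\dots,x_d\in B$ with $\sum_ix_i^*x_i=1$ and $\theta=\|\sum_ix_ix_i^*\|<1$. Replacing this family by all its products of a fixed large length, we may assume that $2n\theta<\kappa$.

Let $U_{k,i}$, for $1\le k\le2n$ and $1\le i\le d$, be the standard generators of $(\ZZ/3\ZZ)^{2nd}$ in its regular representation, which has dimension $M=3^{2nd}$. The diagonal entries of a word in these matrices are all $1$ if the word is trivial, and all $0$ otherwise. Put $V_k=\sum_iU_{k,i}\otimes x_i$, and let $V=(V_1,\dots,V_{2n})$, an $M\times2nM$ matrix over $B$. Every diagonal entry of $V^*V$ equals $\sum_ix_i^*x_i=1$. The $l$th diagonal block of $(V^*V)^2$ is
$$\sum_k\sum_{p,q,r,s}U_{l,p}^*U_{k,q}U_{k,r}^*U_{l,s}\otimes x_p^*x_qx_r^*x_s .$$
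The word here is trivial precisely when $p=s$ and $q=r$, or when $k=l$, $p=q$ and $r=s$. So every diagonal entry of $(V^*V)^2$ equals
$$2n\sum_px_p^*\Bigl(\sum_qx_qx_q^*\Bigr)x_p+1-\sum_p(x_p^*x_p)^2\le2n\theta+1 .$$
The diagonal entries of $(1-V^*V)^2$ thus lie between $0$ and $2n\theta$.

Lemma \ref{fill} gives $d_1,\dots,d_n$ with $\sum_id_i^*V^*Vd_i=1$. Put $N=nM$. Stacking the matrices $Vd_i$ produces an $N\times2N$ isometry. Its two halves are isometries $s_1,s_2\in M_N(B)$ with orthogonal ranges. For $1\le j\le D$, let the $j$th column of $W$ be the first column of $s_1^js_2$.
\end{proof}

\begin{lemma}\label{moment}
Suppose that $B$ has no tracial state, and let $v\in B$ satisfy $E_\La(v^*v)=1$. For every $\e>0$ there is $x\in vB$ with $\|E_\La((1-x^*x)^2)\|<\e$.
\end{lemma}

\begin{proof}
{\bf Step 1.} There is a net $(g_\nu)$ in $\G$ such that, for all $a,a'\in B$ and $z\in\ker E_\La$,
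\begin{equation}\label{eq:mix}
\|E_\La(au_{g_\nu}^{\pm1}a')\|\to0,\qquad\|E_\La(au_{g_\nu}^*zu_{g_\nu}a')\|\to0 .
\end{equation}
To see this, let $F\subset\G/\La$ be finite. Consider the $g\in\G/\La$ such that $g\in F$, or $g^{-1}fg\in F$ for some $f\in F\setminus\{e\}$. Since $\G/\La$ is ICC, they form a finite union of cosets of subgroups of infinite index. By Neumann's lemma \cite{Neu}, such a union is never the whole group. Choose $g_F\in\G$ with image outside it. Along the net $(g_F)$, both expressions in \eqref{eq:mix} are eventually zero when $a,a',z$ have finite support. The general case follows by approximation.

\smallskip\noindent
{\bf Step 2.} Let $N$ be as in Lemma \ref{stable} and put $C=2N\|v\|^2\ge1$. We claim that for every $D$ there are $w_1,\dots,w_D\in vB$ with
\begin{equation}\label{eq:row}
E_\La(w_j^*w_j)=1\quad(1\le j\le D),\qquad\sum_{j=1}^Dw_jw_j^*\le C .
\end{equation}
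Take an $N\times D$ isometry $W$. For $t_1,\dots,t_N\in\G$ put $v_j=\sum_rvu_{t_r}W_{rj}$. The row $(v_j)$ is the product of the row $(vu_{t_r})$ with $W$, so $\sum_jv_jv_j^*\le N\|v\|^2$. Moreover
$$v_j^*v_j-1=\sum_rW_{rj}^*u_{t_r}^*(v^*v-1)u_{t_r}W_{rj}+\sum_{r\ne s}W_{rj}^*u_{t_r}^*v^*vu_{t_s}W_{sj}.$$
Choose $t_1,\dots,t_N$ in turn, far along the net. The second limit in \eqref{eq:mix} controls the first sum. The first limit controls the term $(r,s)$ of the second sum when $t_{\max(r,s)}$ is chosen. We can thus arrange that $E_\La(v_j^*v_j)\ge1/2$ for all $j$. The elements $w_j=v_jE_\La(v_j^*v_j)^{-1/2}$ satisfy \eqref{eq:row}.

\smallskip\noindent
{\bf Step 3.} For $h_1,\dots,h_D\in\G$ put
$$x=D^{-1/2}\sum_jw_ju_{h_j},\qquad y_{jk}=u_{h_j}^*(w_j^*w_k-\delta_{jk})u_{h_k},$$
so that $x^*x-1=D^{-1}\sum_{j,k}y_{jk}$. Divide the $y_{jk}$ into three families, according as $j=k$, $j<k$ or $j>k$. We choose $h_1,\dots,h_D$ in turn so that $\|E_\La(y^*y')\|\le D^{-4}$ whenever $y,y'$ are differently indexed members of one family. Up to adjoints there are three cases.
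\begin{enumerate}
\item For $y_{jj}^*y_{kk}$ with $j<k$, use the second limit in \eqref{eq:mix} when choosing $h_k$. This is allowed because $w_k^*w_k-1\in\ker E_\La$.
\item Let $j<k$, $j'<k'$ and $k<k'$. In each of $y_{jk}^*y_{j'k'}$ and $y_{kj}^*y_{k'j'}$, the element $h_{k'}$ is the last to be chosen and occurs exactly once. Use the first limit.
\item Let $j<j'<k$. Then
\begin{align*}
y_{jk}^*y_{j'k}&=u_{h_k}^*\bigl(w_k^*w_ju_{h_j}u_{h_{j'}}^*w_{j'}^*w_k\bigr)u_{h_k},\\
y_{kj}^*y_{kj'}&=u_{h_j}^*w_j^*w_kw_k^*w_{j'}u_{h_{j'}}.
\end{align*}
The norms of their expectations do not depend on $h_k$. Use the first limit when choosing $h_{j'}$.
\end{enumerate}
Only finitely many conditions arise at each stage, so the choice is possible.

By \eqref{eq:row} we have $\|y_{kk}\|\le C$, and for each $k$
$$\sum_{j\ne k}E_\La(y_{jk}^*y_{jk})=u_{h_k}^*E_\La\Bigl(w_k^*\Bigl(\sum_{j\ne k}w_jw_j^*\Bigr)w_k\Bigr)u_{h_k}\le C .$$
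Write $\|a\|_2=\|E_\La(a^*a)\|^{1/2}$, which is a norm on $B$. Each family has at most $D^2$ members, so its sum $Y$ satisfies $\|Y\|_2^2\le DC^2+1$. Consequently
$$\|E_\La((1-x^*x)^2)\|=\|x^*x-1\|_2^2\le\frac{9(DC^2+1)}{D^2}.$$
Since $C$ does not depend on $D$, this is less than $\e$ for large $D$.
\end{proof}

\section{Examples}\label{sec:ex}

A group $G$ has \emph{paradoxical towers} \cite{GGKN} if there is $n$ with the following property. For each finite $F\subset G$ there are sets $A_1,\dots,A_n\subset G$ and elements $g_i\in G$ such that the sets $fA_i$ ($f\in F$, $i\le n$) are pairwise disjoint and $G=\bigcup_ig_iA_i$.

We use Ozawa's \emph{property PHP} \cite{Oz} in the form stated in \cite{Bell}. It requires that, for each finite $F\subset G$, each $\eta>0$ and all large $m$, there are $t_i\in G$ and $C_i\subset D_i\subset G$ ($i\le m$) with two properties. The sets $fC_i$ and $ft_i^{-1}D_i^c$ ($f\in F$, $i\le m$) are all pairwise disjoint, and
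$$\sum_i\bigl(\Ind_{D_i}+\Ind_{t_i^{-1}C_i^c}\bigr)\le\eta\sqrt m .$$

\begin{proposition}\label{classes}
If $G=\G/\La$ is infinite and has paradoxical towers or property PHP, then $\G$ is weakly filling modulo $\La$.
\end{proposition}

\begin{proof}
Given a finite set $K\subset\G\setminus\La$, let $F$ be the image of $K\cup\{e\}$ in $G$. Replace the sets in either definition by their preimages in $\G$, and the group elements by lifts. In the case of towers, each $A_i$ is $K$-separated and Remark \ref{cover} applies.

In the case of PHP take $\eta=1/4$. The sets $P_1=\bigcup_iC_i$ and $P_2=\bigcup_it_i^{-1}D_i^c$ are $K$-separated. Following \cite{Oz}, split $c=m^{-1/2}\sum_i\lambda_{t_i}$ as $X+Y+Z$, by multiplying the $i$th summand on the left by $\Ind_{C_i}$, $\Ind_{D_i\setminus C_i}$ and $\Ind_{D_i^c}$ respectively. Then $X=\Ind_{P_1}X$ and $Z=Z\Ind_{P_2}$. Disjointness and the overlap bound give
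$$\frac34\le X^*X=\frac1m\sum_i\Ind_{t_i^{-1}C_i}\le1,\qquad ZZ^*=\frac1m\sum_i\Ind_{D_i^c}\le1 .$$
Also $Y=m^{-1/2}\sum_i\Ind_{D_i}\lambda_{t_i}\Ind_{t_i^{-1}C_i^c}$ has norm at most $1/4$, by the Cauchy--Schwarz inequality. Hence $\|c\|\le9/4$, and for every unit vector $\xi$
$$\|\Ind_{P_1}c\xi\|+\|\Ind_{P_2}\xi\|\ge\|X\xi\|-\|Y\xi\|\ge1/2 .$$
So \eqref{eq:wf} holds with $n=2$, $c_1=c/3$, $c_2=1/3$ and $\kappa=1/72$.
\end{proof}

\begin{example}\label{list}
Countable acylindrically hyperbolic groups have paradoxical towers \cite[Proposition 4.7]{GGKN}, so they are weakly filling. They include the nonelementary hyperbolic groups and $\FF_\infty$. Nontrivial $C^*$-simple linear groups have property PHP by a result of Vigdorovich \cite{Vig} (see also \cite[Introduction]{Bell}), so they too are weakly filling.
\end{example}

\begin{example}
For $d\ge2$, the action of $PSL_d(\ZZ)$ on real projective space is $d$-filling \cite[Example 2.1]{JR}. It is topologically free, since the fixed points of a nontrivial element lie in finitely many proper subspaces. The boundary action of an $\widetilde A_2$ group is $6$-filling and topologically free \cite[Theorem 3.8, Proposition 4.1]{JR}. These actions satisfy (JR), so the groups are weakly filling by Proposition \ref{JRgroups}.
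\end{example}

\section{Group actions on compact spaces}\label{sec:comm}

When $A$ is commutative, condition (c) can be verified without topological freeness. The tool is the \emph{separated covering property} of Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}; a short proof is in \cite{Ber}. Let an infinite group $\G$ act minimally on a compact Hausdorff space $\Om$. The property says that for every finite $K\subset\G$ and nonempty open $U\subset\Om$ there is a $K$-separated set $S$ with $S^{-1}U=\Om$. By compactness, $S$ can be taken finite.

\begin{theorem}\label{comm}
Let $\G$ be a weakly filling group acting on a compact Hausdorff space $\Om$, and let $\La$ be its finite FC-centre. Then $C(\Om)\rtimes_r\G$ is simple and purely infinite if and only if the action is minimal, $\La$ acts freely, and there is no invariant probability measure.
\end{theorem}

\begin{proof}
Suppose that $B$ is simple. Then the action is minimal. The order of the stabilizer $\La_\omega$ is an invariant upper semicontinuous function of $\omega$, so it is constant. Hence $\La_\omega$ is locally constant, and the fixed set $\Om^s$ of each $s\in\La$ is clopen. The element $\sum_{s\in\La}\Ind_{\Om^s}u_s$ is central in $B$, and therefore scalar. Thus $\La$ acts freely. If $B$ is also purely infinite, there is no invariant probability measure.

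For the converse we verify condition (c) of Theorem \ref{general}. Let $b\in B^+$ be nonzero. Choose $h\in C(\Om)^+$ with $hE(b)\ne0$ whose $\La$-translates are pairwise orthogonal. Then $E_\La(hbh)=h^2E(b)$. After replacing $b$ by a multiple of $hbh$, we may assume that $f=E_\La(b)$ lies in $C(\Om)$ and that $U=\{f>3\}$ is nonempty.

Choose a self-adjoint $b_0$, supported in a finite set $K\ni e$, with $\|b-b_0\|\le1$. Let $S$ be a finite $K\La$-separated set with $S^{-1}U=\Om$. Take $f_s\in C(\Om)^+$ supported in $s^{-1}U$ with $\sum_{s\in S}f_s^2=1$, and put $w=\sum_su_sf_s$. For distinct $s,t\in S$, both $E_\La(u_s^*u_t)$ and $E_\La(u_s^*b_0u_t)$ vanish. Hence $E_\La(w^*w)=1$, and
$$E_\La(w^*bw)\ge\sum_sf_su_s^*E_\La(b_0)u_sf_s-1\ge\sum_sf_s^2\alpha_s^{-1}(f)-2\ge1 .$$
This proves (c).
\end{proof}

\begin{corollary}
If $\G$ is weakly filling and $C(\Om)\rtimes_r\G$ is simple, then this algebra is stably finite or purely infinite, according as $\Om$ does or does not carry an invariant probability measure.
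\end{corollary}

\begin{proof}
An invariant measure gives a tracial state, which is faithful by simplicity. If there is no such measure, the first paragraph of the last proof shows that all three conditions of Theorem \ref{comm} hold.
\end{proof}

\begin{example}
Boldrini and Prasad \cite{BP} constructed a minimal topologically free Cantor action of $\FF_\infty$ that has no invariant probability measure and fails dynamical comparison. Since $n$-filling implies comparison \cite{Ma}, neither \cite{JR} nor Ma's comparison criterion applies to it. Its reduced crossed product is nevertheless purely infinite, by Theorem \ref{comm}. Pure infiniteness without comparison was obtained in \cite{BP} for certain actions of $\bigoplus_{\mathbb N}\FF_\infty$.
\end{example}

\begin{remark}
The corresponding dichotomy fails for minimal \'etale groupoids. Keuppens and Mart\'{\i}nez found such a groupoid model for R{\o}rdam's simple algebra with a finite and an infinite projection; see \cite[Introduction]{LMW}.
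\end{remark}

\section{Direct products and extensions}\label{sec:ext}

For topologically free actions the group may have a large amenable radical. Part (ii) below relies on the comparison theorem of Glasner and Liu \cite[Theorem A(i)]{GL}, in the following form. Let a countable amenable group $\La$ act on a zero dimensional compact Hausdorff space $\Om$. Let $(U_s)$ be a finite family of clopen sets with $\sum_s\mu(U_s)>1$ for every $\La$-invariant probability measure $\mu$. Then there are a finite clopen partition $(V_{s,j})$ of $\Om$ and elements $l_{s,j}\in\La$ such that, for each $s$, the sets $l_{s,j}V_{s,j}$ are disjoint subsets of $U_s$. (If $\La$ is finite, apply their theorem to $\La\times\ZZ$, with $\ZZ$ acting trivially.)

\begin{theorem}\label{ext}
Let $\G$ act minimally and topologically freely on a compact Hausdorff space $\Om$ with no invariant probability measure. Then $B=C(\Om)\rtimes_r\G$ is simple and purely infinite in each of the following cases.
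\begin{enumerate}
\item[(i)] $\G=H\times N$, where $H$ is weakly filling and $N$ is any group.
\item[(ii)] $\Om$ is zero dimensional, $\G$ is countable, and $\G$ has an amenable normal subgroup $N$ such that $\G/N$ is infinite and has paradoxical towers or property PHP.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $B=A\rtimes_rH$ with $A=C(\Om)\rtimes_rN$. An $H$-invariant tracial state on $A$ would restrict to a $\G$-invariant measure, so there is none. By (F2) for the action on $\Om$, and Corollary \ref{reduction}, it is enough to show that each nonzero $a\in C(\Om)^+$ is covering for the action of $H$ on $A$.

By minimality there are finite sets $F\subset H$ and $M\subset N$ such that $\sum_{h\in F,\,l\in M}\alpha_{hl}(a)$ is strictly positive. For $g\in H$ put $a_g=\sum_{s\in gF}\alpha_s(a)$. Since $H$ and $N$ commute, $a_g$ is positive at some point of $M^{-1}\omega$, for every $\omega\in\Om$.

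The sets $\Om_k=\{\omega:|M^{-1}\omega|\le k\}$ are closed, with $\Om_0=\emptyset$ and $\Om_{|M|}=\Om$. By induction on $k$, we find a finite set $S\subset H$ and elements $x_s\in A$ such that $\phi=\sum_{s\in S}x_s^*\alpha_s(a)x_s$ lies in $C(\Om)$ and is strictly positive on $\Om_k$. For $k=0$ take $S=\emptyset$.

Suppose this has been done for $k-1$. On the compact set $Z=\Om_k\cap\phi^{-1}(0)$ we have $|M^{-1}\omega|=k$. So there are $f_1,\dots,f_r\in C(\Om)^+$ with no common zero in $Z$, and $k$-element sets $M_i\subset M$, such that for each $i$ the functions $\alpha_l^{-1}(f_i)$, $l\in M_i$, are pairwise orthogonal. If $\omega\in Z$ and $f_i(\omega)>0$, then $M_i^{-1}\omega=M^{-1}\omega$. Choose $g_i\in H$ such that $S,g_1F,\dots,g_rF$ are disjoint, and put $x_s=\sum_{l\in M_i}u_l^*f_i$ for $s\in g_iF$. The new terms add up to
$$\sum_{i=1}^r\sum_{s\in g_iF}x_s^*\alpha_s(a)x_s=\sum_{i=1}^rf_i^2\sum_{l\in M_i}\alpha_l(a_{g_i}),$$
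which is strictly positive on $Z$. This completes the induction.

(ii) The group $\G/N$ is weakly filling by Proposition \ref{classes}. Let $\La$ be the preimage of its FC-centre. By Lemma \ref{FC}, $\La$ is amenable and $\G/\La$ is ICC. By Proposition \ref{classes} again, $\G$ is weakly filling modulo $N$, and hence modulo $\La$. In view of (F2), it suffices to verify condition (c) of Theorem \ref{general} for $b=\Ind_U$, where $U\subset\Om$ is clopen and nonempty.

Let $g_1U,\dots,g_rU$ cover $\Om$, and let $F$ be a set of representatives for the cosets $\La g_i$. Every $\La$-invariant probability measure $\mu$ satisfies $\sum_{s\in F}\mu(sU)\ge1/r$. As $\La$ is normal, the same holds with $F$ replaced by any translate $tF$. Let $S$ be a union of $r+1$ such translates with disjoint images in $\G/\La$. Then $\sum_{s\in S}\mu(sU)>1$ for every such $\mu$. Apply the theorem of Glasner and Liu to the sets $U_s=sU$, and put $x_s=\sum_ju_{l_{s,j}}\Ind_{V_{s,j}}$ and $w=\sum_{s\in S}u_s^*x_s$. Since $S$ maps injectively to $\G/\La$,
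$$E_\La(w^*\Ind_Uw)=\sum_{s\in S}x_s^*\Ind_{sU}x_s=\sum_{s,j}\Ind_{V_{s,j}}=1 ,$$
as required.
\end{proof}

\begin{example}
Let $\G\subset GL_d(\CC)$ be countable and nonamenable, with amenable radical $N$. By the Tits alternative, $N$ and its Zariski closure $\overline N$ are virtually solvable. Hence $\G\cap\overline N=N$, and $\G/N$ embeds in the linear algebraic group $\overline\G/\overline N$. A linear group with trivial amenable radical is $C^*$-simple \cite{BKKO}, so $\G/N$ has property PHP by Example \ref{list}. Thus a minimal topologically free Cantor action of $\G$ has a purely infinite reduced crossed product if and only if it has no invariant probability measure.
\end{example}

\end{document}
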